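\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\R}{\mathbb{R}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{cond}{Condition}

\title{Autoregressive Variance Estimation for Reversible Markov Chain Monte Carlo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The standard errors and effective sample sizes reported by the \texttt{coda} package come from an autoregression fitted to Markov chain output, with the order chosen by AIC. Is this estimator consistent? The available theory requires a linear process or mixing and fourth moment conditions, which a sampler need not satisfy. We prove strong consistency for every reversible Harris ergodic chain, from every initial distribution, under a condition only logarithmically stronger than a finite second moment. No rate of convergence is assumed and the autocovariances need not be summable. When the asymptotic variance is infinite, the estimator diverges, as it should. The results hold for vector-valued functions. They rest on an inequality for the partial autocorrelations of a reversible chain, which shows that the autoregressive approximations of odd order increase to the asymptotic covariance matrix. Consistency of the resulting effective sample size and asymptotic validity of sequential stopping follow.
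\end{abstract}

\section{Introduction}
\label{sec:intro}

An average computed by Markov chain Monte Carlo (MCMC) is of limited use without an estimate of its error. Because the draws are dependent, such an estimate must account for the autocovariances at all lags. One of the most widely used methods does so by treating the output as an autoregression. We show that this method is valid for reversible chains, however slowly they mix.

Let $\{X_t\}$ be a Harris ergodic Markov chain whose kernel $P$ is reversible with respect to $F$. Let $g$ take values in $\R^p$ with $\E_F\|g\|^2<\infty$. Write $Y_t=g(X_t)$, $\theta=\E_Fg$ and $\theta_n=n^{-1}\sum_{t=1}^nY_t$. Let $\gamma(h)$ be the lag $h$ autocovariance matrix at stationarity, and assume throughout that $\Lambda=\gamma(0)$ is positive definite. If $n\Var_F(\theta_n)$ has a finite limit $\Sigma$, then by \cite{kv}
\begin{equation}\label{eq:clt}
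\sqrt n\,(\theta_n-\theta)\overset{d}{\to}N_p(0,\Sigma).
\end{equation}
Standard errors, effective sample sizes and stopping rules all depend on an estimate of $\Sigma$.

Several estimators have a developed theory. Batch means and spectral variance estimators are strongly consistent for geometrically or polynomially ergodic chains \citep{jhcn,fj,vfj18,vfj19}. For reversible chains, \cite{geyer} and \cite{dj} gave asymptotically conservative initial sequence estimators. \cite{bs} gave a shape-constrained estimator that is strongly consistent under a spectral gap.

The autoregressive (AR) estimator, brought to simulation by \cite{fishman}, takes a different route. It solves the Yule--Walker equations and reports the long-run variance of the fitted model. With the order selected by AIC from $\{0,\dots,\lfloor10\log_{10}n\rfloor\}$, it is the function \texttt{spectrum0.ar} of \texttt{coda} \citep{coda}. That function supplies the package's time series standard errors and effective sample sizes, and enters its Geweke and Heidelberger--Welch diagnostics. It was the most accurate method in the empirical comparison of \cite{thompson}.

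Its theory, however, was developed for other purposes. \cite{berk} and \cite{lr} treat linear processes with independent innovations, and \cite{ach} obtain almost sure results with martingale difference innovations. \cite{dhl} allow nonlinear processes and data-driven orders, and obtain convergence in probability under mixing and fourth moment conditions. The linear innovations of $\{Y_t\}$ are generally not martingale differences, and mixing rates for samplers are often unknown. To our knowledge, it has remained open whether the AR estimator is consistent for reversible chains satisfying \eqref{eq:clt}.

There are two difficulties. First, it is unclear that the AR approximations computed from the \emph{true} autocovariances converge. For $p=1$ their reciprocals are squared values of orthonormal polynomials on the unit circle, and such values can be unbounded even for a spectral density bounded away from zero \citep{rakh}. Second, the sample autocovariances of a slowly mixing chain converge at no particular rate, so the usual perturbation arguments are unavailable when the order grows.

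We resolve both by showing that the approximations are monotone along odd orders. The proof uses only the nonnegativity of three quadratic forms in the autocovariances. This property is known as reflection positivity \citep{fils}; \cite{inoue} used a version of it to study partial autocorrelations of long memory processes. The sample autocovariances have the same property up to an error that is small \emph{whatever the mixing rate}. As a result, the AR estimator is asymptotically trapped between an AR estimator of fixed order and a Bartlett estimator, and the ergodic theorem handles both.

An example follows. Section~\ref{sec:approx} gives the monotonicity result and Section~\ref{sec:cons} gives strong consistency. Section~\ref{sec:ess} treats effective sample size and termination. Further examples are in Section~\ref{sec:ex} and limitations are discussed in Section~\ref{sec:disc}. All proofs are in the supplementary material.

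\subsection{An Illustrative Example}
\label{sec:illus}

Let $\mu$ be a probability measure on $(-1,1)$ and consider states $(x,s)\in(-1,1)\times\{-1,1\}$. With probability $|x|$ the chain moves to $(x,s\,\mathrm{sign}(x))$. Otherwise it draws a new $x$ from the law proportional to $(1-|x|)\mu(dx)$, together with an independent uniform sign. This chain is Harris ergodic, and it is reversible with respect to the product of $\mu$ and the uniform law on signs. For $g(x,s)=s$ we have $P^hg=x^hs$, so $\gamma(h)=\int x^h\mu(dx)$.

If $\mu$ is uniform on $(-1,0)$, then $\gamma(h)=(-1)^h/(h+1)$. The limit \eqref{eq:clt} holds with $\Sigma=2\log2-1$, but the autocovariances are not absolutely summable, so the results above do not apply. If $\mu$ is uniform on $(0,1)$, the asymptotic variance is infinite. Table~\ref{tab:ex} gives the first AR approximations $\Sigma_m$. In the first row the odd orders rise toward $\Sigma$ while the even orders overshoot. In the second row all orders increase.

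\begin{table}[h]
\centering\small
\caption{AR approximations computed from the exact autocovariances.}\label{tab:ex}
\begin{tabular}{c|ccccc|c}
\hline
$\mu$ & $\Sigma_0$&$\Sigma_1$&$\Sigma_2$&$\Sigma_3$&$\Sigma_4$&$\Sigma$\\ \hline
Uniform$(-1,0)$ &1&0.333&0.417&0.368&0.401&0.386\\
Uniform$(0,1)$ &1&3&3.750&4.250&4.630&$\infty$\\ \hline
\end{tabular}
\end{table}

\section{Autoregressive Approximations}
\label{sec:approx}

We use $\preceq$ for the positive semidefinite order and $|\cdot|$ for the determinant of a matrix. The spectral theorem gives a positive semidefinite matrix measure $\mu$ with $\gamma(h)=\int x^h\mu(dx)$. Ergodicity implies $\gamma(2h)\to0$, so $\mu$ is carried by $(-1,1)$. Put $\psi(x)=(1+x)/(1-x)$. For $b\in\R^p$,
\[
\sigma^2(b):=\lim_{n\to\infty}n\Var_F(b^T\theta_n)=\int\psi(x)\,b^T\mu(dx)\,b\in[0,\infty].
\]
To treat finite and infinite variances together, define the positive definite matrices $\Sigma^{(z)}$ and their decreasing inverse limit by
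\[
\Sigma^{(z)}=\int\min\{\psi,z\}\,d\mu,\qquad \Omega=\lim_{z\to\infty}\big(\Sigma^{(z)}\big)^{-1}.
\]
We say that $\Sigma$ is \emph{finite} if $\sigma^2(b)<\infty$ for every $b$. In that case $\Omega=\Sigma^{-1}$, and otherwise $\Omega$ is singular.

Let $c(0),c(1),\dots$ be $p\times p$ matrices, with $c(0)$ symmetric and $c(-h)=c(h)^T$. Let $T_m$ be the block Toeplitz matrix $[c(k-j)]_{j,k=0}^m$. When $T_m$ is positive definite, regard it as the covariance matrix of centered vectors $W_0,\dots,W_m$. Let $W_m-\sum_{j=1}^m\Phi_{m,j}W_{m-j}$ be the residual from the best linear prediction of $W_m$, and let $V_m$ be its covariance matrix. Set
\begin{equation}\label{eq:ar}
B_m=I-\sum_{j=1}^m\Phi_{m,j},\qquad \Omega_m=B_m^TV_m^{-1}B_m,\qquad \Sigma_m=\Omega_m^{-1}.
\end{equation}
The fitted model is stable \citep{whittle}, so $B_m$ is invertible and $\Sigma_m$ is the long-run covariance matrix of that model. Unless another sequence is specified, $c=\gamma$.

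\begin{theorem}\label{thm:mono}
Let $\{X_t\}$ be reversible and Harris ergodic, with $\E_F\|g\|^2<\infty$. Then every $T_m$ is positive definite, and the following hold.
\begin{enumerate}
\item For every $r\ge1$, $\Sigma_{2r-1}\preceq\Sigma_{2r}$ and $\Sigma_{2r-1}\preceq\Sigma_{2r+1}$.
\item $\Sigma_m^{-1}\to\Omega$. If $\Sigma$ is finite, then $\Sigma_m\to\Sigma$ and $\Sigma_1\preceq\Sigma_3\preceq\cdots\preceq\Sigma$.
\item If $P$ is a positive operator on $L^2(F)$, then $\Sigma_0\preceq\Sigma_1\preceq\Sigma_2\preceq\cdots$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $p=1$, let $\alpha_j$ be the partial autocorrelations. The proof shows that
\[
\alpha_{2r}\ge0\quad\text{and}\quad(1+\alpha_{2r})(1+\alpha_{2r+1})\ge1,
\]
so that $\alpha_{2r}+\alpha_{2r+1}\ge0$. This is the counterpart of the inequality $\gamma(2r)+\gamma(2r+1)\ge0$ on which the estimators of \cite{geyer} are built.
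\end{remark}

\section{Strong Consistency of the Autoregressive Estimator}
\label{sec:cons}

The sample autocovariances are
\[
\hat\gamma_n(h)=\frac1n\sum_{t=1}^{n-h}(Y_t-\theta_n)(Y_{t+h}-\theta_n)^T.
\]
Write $\hat V_{n,m}$ and $\hat\Omega_{n,m}$ for the matrices in \eqref{eq:ar} when $c=\hat\gamma_n$. Given an order $m_n$, the AR estimator is $\hat\Sigma_n=\hat\Omega_{n,m_n}^{-1}$. We show that the Toeplitz matrices involved are eventually positive definite, and the estimator may be defined arbitrarily until then. The order is restricted to $0\le m_n\le M_n$, where $M_n\to\infty$ is deterministic.

\begin{cond}\label{cond:mom}
One of the following holds.
\begin{enumerate}
\item[(a)] $M_n=O(\log n)$ and $\E_F\big[\|g\|^2\log^6(1+\|g\|)\big]<\infty$.
\item[(b)] $M_n=O(n^\nu)$ and $\E_F\|g\|^{2+\delta}<\infty$, where $0<\delta\le1$ and $\nu<\delta/32$.
\end{enumerate}
\end{cond}

\begin{cond}\label{cond:order}
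Either $m_n\to\infty$ with probability 1, or $m_n$ minimizes
\[
n\log|\hat V_{n,m}|+\pi_n\,mp^2\quad\text{over } 0\le m\le M_n,
\]
where $0\le\pi_n=o(n)$.
\end{cond}

\begin{theorem}\label{thm:cons}
Let $\{X_t\}$ be reversible and Harris ergodic, with any initial distribution. Under Conditions~\ref{cond:mom} and~\ref{cond:order}, $\hat\Sigma_n^{-1}\to\Omega$ with probability 1. In particular, with probability 1, $\hat\Sigma_n\to\Sigma$ if $\Sigma$ is finite, and $|\hat\Sigma_n|\to\infty$ otherwise.
\end{theorem}

\begin{remark}
AIC has $\pi_n=2$ and BIC has $\pi_n=\log n$. The estimator in \texttt{coda} has $p=1$, $\pi_n=2$ and $M_n=\lfloor10\log_{10}n\rfloor$, and carries an extra factor $n/(n-m_n-1)\to1$. It is therefore strongly consistent under the moment assumption in Condition~\ref{cond:mom}(a).
\end{remark}

\begin{remark}
For the multivariate batch means estimator, \cite{vfj19} assume $2+\delta$ moments and polynomial ergodicity of order exceeding $1+2/\delta$, but not reversibility. Theorem~\ref{thm:cons} assumes reversibility and places no condition on the rate of convergence.
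\end{remark}

\section{Effective Sample Size and Termination}
\label{sec:ess}

\cite{vfj19} define the effective sample size to be $n(|\Lambda|/|\Sigma|)^{1/p}$. With $\Lambda_n=\hat\gamma_n(0)$, its AR estimate is
\[
\widehat{\mathrm{ESS}}=n\big(|\Lambda_n|/|\hat\Sigma_n|\big)^{1/p}.
\]
They also stop the simulation once the confidence region is small relative to the spread of the target. Let
\[
\mathcal C_n=\{\vartheta:n(\theta_n-\vartheta)^T\hat\Sigma_n^{-1}(\theta_n-\vartheta)\le\chi^2_{1-\alpha,p}\}.
\]
For a minimum run length $n^*\ge1$, their rule with this region is
\[
T(\epsilon)=\inf\big\{n\ge n^*:\mathrm{Vol}(\mathcal C_n)^{1/p}+n^{-1}\le\epsilon|\Lambda_n|^{1/2p}\big\}.
\]
We do not stop while $\hat\Sigma_n$ is undefined.

\begin{corollary}\label{cor:stop}
Under the assumptions of Theorem~\ref{thm:cons}, $\widehat{\mathrm{ESS}}/n\to(|\Lambda||\Omega|)^{1/p}$ with probability 1. This limit is positive exactly when $\Sigma$ is finite. In that case $\Pr[\theta\in\mathcal C_{T(\epsilon)}]\to1-\alpha$ as $\epsilon\to0$.
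\end{corollary}

\section{Examples}
\label{sec:ex}

\subsection{Metropolis--Hastings Samplers}

A Metropolis--Hastings sampler is reversible, and it is Harris ergodic if it is $F$-irreducible and aperiodic \citep{tierney}. For such a sampler, the only further assumption on $F$ and $g$ in Theorem~\ref{thm:cons} is the moment condition. For example, take random walk Metropolis with normal increments, a $t$ target with three degrees of freedom, and $g(x)=x$. The chain is not geometrically ergodic and $g$ has no fourth moment, but the theorem applies.

\subsection{Data Augmentation}

Each marginal chain of a two-block Gibbs sampler is reversible with a positive operator \citep{lwk}. By Theorem~\ref{thm:mono}, when $\Sigma$ is finite, $\Sigma_m\preceq\Sigma$ for every $m$. A fit of fixed order can therefore err, in the limit, only by overstating the effective sample size.

\subsection{A Slow Component}

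Consistency does not make the default bound on the order adequate for a given run. In Section~\ref{sec:illus}, let $\mu$ put mass $w\in(0,1)$ at $\rho$ and the rest at $0$. Then $\Sigma=1+2w\rho/(1-\rho)$. As $\rho\to1$ we have $\alpha_j\to w/\{1+(j-1)w\}$, so for fixed $m$
\[
\Sigma_m=\prod_{j=1}^m\frac{1+\alpha_j}{1-\alpha_j}\to\frac{(1+mw)\{1+(m-1)w\}}{1-w},
\]
while $\Sigma\to\infty$. For $w=0.1$ and $m=50$, the default bound at $n=10^5$, this limit is about $39$. Condition~\ref{cond:mom}(b) shows that a faster growing bound is also consistent.

\section{Discussion}
\label{sec:disc}

Theorem~\ref{thm:cons} makes no assumption on the strength of the dependence, and accordingly gives no rate of convergence. Two questions remain. We have not removed the logarithmic factor from Condition~\ref{cond:mom}(a), and we made no attempt to optimize the constants $6$ and $32$. Also, the proof uses reversibility throughout, so it does not cover deterministic scan samplers with three or more blocks.

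\bigskip
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}
\appendix

\section{Proof of Theorem \ref{thm:mono}}

We first prove three deterministic lemmas. They allow for an error term, so that they can be applied again to sample autocovariances.

For $u=(u_0,\dots,u_m)$ with $u_j\in\R^p$, write $Q(u)=u^TT_mu$. Let $E_m=(I,\dots,I)^T$ have $m+1$ blocks. The prediction residuals of orders $0,\dots,m$ are uncorrelated and give a block Cholesky factorization of $T_m^{-1}$. This yields the identity of \cite{burg},
\begin{equation}\label{eq:burg}
K_m:=E_m^TT_m^{-1}E_m=\sum_{j=0}^m\Omega_j .
\end{equation}
By completing the square,
\begin{equation}\label{eq:var}
v^TK_mv=\max_u\Big\{2v^T\sum_ju_j-Q(u)\Big\}.
\end{equation}

For the rest of this section every $c(h)$ is symmetric. For a polynomial $q(x)=\sum_jq_jx^j$ with coefficients in $\R^p$, put
\[
\|q\|^2=\sum_j\|q_j\|^2,\qquad H_d(q)=\sum_{j,k}q_j^Tc(j+k+d)\,q_k .
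\]
Call $c$ \emph{$\varepsilon$-reflection positive of degree $\ell$} if, whenever $\deg q\le\ell$, each of
\begin{equation}\label{eq:rp}
H_0(q),\qquad H_0(q)+H_1(q),\qquad H_0(q)-H_2(q)
\end{equation}
is at least $-\varepsilon\|q\|^2$. For $c=\gamma$ the three forms are the integrals of $1$, $1+x$ and $1-x^2$ against $q(x)^T\mu(dx)q(x)$. So $\gamma$ is $0$-reflection positive of every degree.

\begin{lemma}\label{lem:eig}
Let $c$ be $\varepsilon$-reflection positive of degree $\ell$, and let $L<\ell$. Then
\[
\lambda_{\min}(T_L)\ge\tfrac14\lambda_{\min}\{c(0)-c(2)\}-(3L+4)\varepsilon .
\]
\end{lemma}

\begin{proof}
Let $u=(u_0,\dots,u_L)$ have norm one. Put $A_t(x)=\sum_{j\ge t}u_jx^{j-t}$, with $A_{L+1}=0$, and let $D=H_0-H_2$. Then $\|A_t\|\le1$ and $A_t=u_t+xA_{t+1}$, so
\[
H_0(A_t)=u_t^Tc(0)u_t+2\sum_{k>t}u_t^Tc(k-t)u_k+H_2(A_{t+1}).
\]
Summing over $t$ gives $Q(u)=H_0(A_0)+\sum_{t=1}^LD(A_t)$.

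We have $D(A_{t+1})-D(xA_{t+1})=H_0((1-x^2)A_{t+1})\ge-4\varepsilon$ and $D(A_t+xA_{t+1})\ge-4\varepsilon$. By the parallelogram law,
\begin{align*}
u_t^T\{c(0)-c(2)\}u_t&=2D(A_t)+2D(xA_{t+1})-D(A_t+xA_{t+1})\\
&\le2D(A_t)+2D(A_{t+1})+12\varepsilon .
\end{align*}
Also $4H_0(A_0)-2D(A_0)=2H_0(A_0)+2H_0(xA_0)\ge-4\varepsilon$. Summing over $t$ therefore gives $\lambda_{\min}\{c(0)-c(2)\}\le4Q(u)+(12L+16)\varepsilon$.
\end{proof}

Suppose $T_m$ is positive definite, with $m\ge1$. Since the $c(h)$ are symmetric, reversing $W_0,\dots,W_m$ preserves their covariance. The residuals of $W_0$ and $W_m$ after regression on $W_1,\dots,W_{m-1}$ therefore have a common covariance matrix $V_{m-1}$ and a symmetric cross-covariance matrix $C_m$. Define the positive definite matrices
\[
S_m^\pm=V_{m-1}\pm C_m .
\]
Then
\begin{equation}\label{eq:split}
2w^TS_m^\pm w=\min\{Q(u):u_m=w,\ u_0=\pm w\}.
\end{equation}
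By convexity and invariance under reversal, the minimizer satisfies $u_{m-j}=\pm u_j$. Such symmetric and antisymmetric predictors also underlie the algorithm of \cite{dg}. The next lemma is the main step.

\begin{lemma}\label{lem:refl}
Let $c$ be $\varepsilon$-reflection positive of degree $\ell$, let $L<\ell$, and suppose $T_L\succeq\kappa I$ with $\kappa>0$. Put $\eta=1+2\varepsilon/\kappa$. For even $m\ge2$, and whenever the indices are at most $L$,
\begin{align}
S_m^-&\preceq\eta S_m^+, & S_m^-&\preceq\eta S_{m+1}^+,\label{eq:r1}\\
S_{m+2}^+&\preceq\eta S_m^+, & S_m^-&\preceq\eta S_{m+2}^-.\label{eq:r2}
\end{align}
\end{lemma}

\begin{proof}
Let $m=2r$ and fix $w$. Take $a=(a_0,\dots,a_r)$ with $a_r=w$, and identify it with the polynomial $\sum_ja_jx^j$. For $d\in\{0,1,2\}$, consider
\[
\sum_{j=0}^ra_j^TW_{r+d+j}\ \pm\ \sum_{j=0}^ra_j^TW_{r-j}.
\]
Its coefficient vector $u$ is feasible in \eqref{eq:split} for $S^\pm_{m+d}$, and $Q(u)=2Q(a)\pm2H_d(a)$. Hence, for every such $a$,
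\begin{equation}\label{eq:half}
w^TS^\pm_{m+d}w\le Q(a)\pm H_d(a).
\end{equation}

Now let the sign and gap be $(+,0)$, $(+,1)$ or $(-,2)$. In these cases the minimizer in \eqref{eq:split} has the above form. For $(+,0)$ we split its middle coefficient in half, and for $(-,2)$ its middle coefficient is zero. Thus some $a$ gives equality in \eqref{eq:half}. For this $a$ we have $\|u\|^2\ge2\|a\|^2$, so
\begin{equation}\label{eq:norm}
\kappa\|a\|^2\le\tfrac12Q(u)=w^TS^\pm_{m+d}w .
\end{equation}
By \eqref{eq:rp}, at any $a$,
\begin{align*}
Q-H_0&\le Q+H_0+2\varepsilon\|a\|^2, & Q-H_0&\le Q+H_1+\varepsilon\|a\|^2,\\
Q+H_2&\le Q+H_0+\varepsilon\|a\|^2, & Q-H_0&\le Q-H_2+\varepsilon\|a\|^2 .
\end{align*}
In each inequality choose $a$ optimal for the form on the right. Bound the left side below by \eqref{eq:half}, and bound $\|a\|^2$ by \eqref{eq:norm}. This gives the four claims in the order displayed.
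\end{proof}

For $b\in\R^p$, define the Bartlett sum
\[
\beta_L(b)=\frac{Q(b,\dots,b)}{L+1}=\sum_{|h|\le L}\Big(1-\frac{|h|}{L+1}\Big)b^Tc(h)b .
\]

\begin{lemma}\label{lem:mono}
In the setting of Lemma~\ref{lem:refl}, put $\tau=\eta^L$.
\begin{enumerate}
\item[(a)] If $m$ is odd and $m\le j\le L$, then $\Omega_j\preceq\tau\Omega_m$.
\item[(b)] If $2\le m_0\le m\le L$ are even and $S_{m_0}^+\preceq\rho S_{m_0}^-$, then $\Omega_{m-1}\preceq\rho\tau\Omega_m$.
\item[(c)] If $m\le L$ is odd, then for all $v,b\in\R^p$,
\[
\tau\,v^T\Omega_mv\ge2v^Tb-\beta_L(b)-\frac{(m+1)\|v\|^2}{\kappa(L+1)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For any $1\le m\le L$, write $V=V_{m-1}$, $R=V^{-1/2}C_mV^{-1/2}$ and $N=V^{-1/2}B_{m-1}$. The matrix $R$ is symmetric with spectrum in $(-1,1)$. The forward and backward predictors have the same coefficients, so the Levinson recursion gives
\[
B_m=V^{1/2}(I-R)N,\qquad V_m=V^{1/2}(I-R^2)V^{1/2}.
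\]
Since $S_m^\pm=V^{1/2}(I\pm R)V^{1/2}$, it follows that
\begin{gather}
\Omega_{m-1}=N^TN,\qquad\Omega_m=N^T(I-R)(I+R)^{-1}N,\label{eq:lev}\\
\Omega_m+\Omega_{m-1}=2N^T(I+R)^{-1}N=2B_{m-1}^T(S_m^+)^{-1}B_{m-1},\label{eq:sum}\\
B_m^T(S_m^-)^{-1}B_m=N^T(I-R)N .\label{eq:minus}
\end{gather}

Let $m$ be even. The first inequality in \eqref{eq:r1} says $I-R\preceq\eta(I+R)$, so $\Omega_m\preceq\eta\Omega_{m-1}$. If $m<L$, apply \eqref{eq:sum} at $m+1$, then the second inequality in \eqref{eq:r1}, then \eqref{eq:minus}. Since $I-R\preceq(I+R)^{-1}$,
\[
\Omega_{m+1}+\Omega_m=2B_m^T(S_{m+1}^+)^{-1}B_m\preceq2\eta N^T(I-R)N\preceq\eta(\Omega_m+\Omega_{m-1}).
\]
Hence $\Omega_{m+1}\preceq\eta\Omega_{m-1}+(\eta-1)\Omega_m\preceq\eta^2\Omega_{m-1}$. Iterating proves (a).

Iterating \eqref{eq:r2} gives $S_m^+\preceq\rho\eta^{m-m_0}S_m^-$. Thus $I+R\preceq\rho\tau(I-R)$, and (b) follows from \eqref{eq:lev}.

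For (c), note that $K_m\preceq(m+1)\kappa^{-1}I$. By \eqref{eq:var}, \eqref{eq:burg} and (a),
\[
(L+1)\{2v^Tb-\beta_L(b)\}\le v^TK_Lv\le\frac{m+1}{\kappa}\|v\|^2+(L+1)\tau\,v^T\Omega_mv .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Take $c=\gamma$ and $\varepsilon=0$. The matrix $\gamma(0)-\gamma(2)=\int(1-x^2)\,d\mu$ is positive definite. By Lemma~\ref{lem:eig}, every $T_L\succeq\kappa_0I$, where $\kappa_0=\frac14\lambda_{\min}\{\gamma(0)-\gamma(2)\}$. Lemma~\ref{lem:mono}(a) now gives part 1.

If $P$ is positive, then $H_1\ge0$. Using \eqref{eq:half} with $d=1$, which is also valid for $r=0$, gives $S_m^-\preceq S_m^+$ for odd $m$. Part 3 follows from \eqref{eq:lev}.

We turn to part 2. The matrices $V_m$ decrease and are bounded below by $\kappa_0I$. Since $V_{m-1}-V_m=C_mV_{m-1}^{-1}C_m$, we get
\begin{equation}\label{eq:C0}
C_m\to0 .
\end{equation}
The $\Omega_m$ decrease along odd $m$, so by \eqref{eq:lev} and \eqref{eq:C0} the whole sequence has a limit $\Omega_\infty$. By \eqref{eq:burg}, $K_m/(m+1)\to\Omega_\infty$.

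\emph{Upper bound.} For the scalar sequence $x^{h}$, formula \eqref{eq:burg} gives $K_m=1+m/\psi(x)$. By the Cauchy--Schwarz inequality, for real $y_0,\dots,y_m$ and $z>0$,
\[
\sum_{j,k}y_jy_kx^{|j-k|}\ge\frac{\psi(x)}{\psi(x)+m}\Big(\sum_jy_j\Big)^2\ge\frac{\min\{\psi(x),z\}}{z+m}\Big(\sum_jy_j\Big)^2 .
\]
Write $\mu(dx)=G(x)^2\,\mathrm{tr}\,\mu(dx)$ with $G(x)$ symmetric. Apply this inequality to each coordinate of $G(x)u_j$ and integrate. With $s=\sum_ju_j$, we obtain $Q(u)\ge s^T\Sigma^{(z)}s/(z+m)$. So \eqref{eq:var} gives $K_m\preceq(z+m)(\Sigma^{(z)})^{-1}$. Letting $m\to\infty$ and then $z\to\infty$ shows $\Omega_\infty\preceq\Omega$.

\emph{Lower bound.} We claim that for each $v$ there is a $b$ with
\begin{equation}\label{eq:dual}
\sigma^2(b)<\infty\quad\text{and}\quad v^T\Omega v\le2v^Tb-\sigma^2(b).
\end{equation}
The vectors $b_z=(\Sigma^{(z)})^{-1}v$, $z\ge1$, are bounded. Let $b$ be a limit point as $z\to\infty$. For $z\ge z_0$,
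\[
v^T\Omega v\le2v^Tb_z-b_z^T\Sigma^{(z)}b_z\le2v^Tb_z-b_z^T\Sigma^{(z_0)}b_z .
\]
Pass to the limit point and let $z_0\to\infty$ to obtain \eqref{eq:dual}. Finally, $\beta_L(b)=(L+1)\Var_F(b^T\theta_{L+1})\to\sigma^2(b)$. Letting $L\to\infty$ in Lemma~\ref{lem:mono}(c) gives $v^T\Omega_mv\ge v^T\Omega v$ for every odd $m$. Hence $\Omega_\infty=\Omega$.
\end{proof}

\section{Proof of Theorem \ref{thm:cons}}

We may assume $\theta=0$. Let $\tilde g=(g^T,1)^T$, $\tilde Y_t=\tilde g(X_t)$ and $\tilde g_j=P^j\tilde g$, and put $\omega(z)=\E_F(\|\tilde g\|^2-z)_+$. The letter $C$ denotes constants that do not depend on $n$ or $i$.

Under Condition~\ref{cond:mom}(a), let $k_i=\lceil i^{6/5}\rceil$; here $\omega(2^{i/4})=O(i^{-6})$. Under Condition~\ref{cond:mom}(b), let $k_i=\lceil2^{i\zeta}\rceil$ with $\max\{\nu,0\}<\zeta<\delta/32$; here $\omega(2^{i/4})=O(2^{-i\delta/8})$. In both cases
\begin{equation}\label{eq:summable}
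\sum_ik_i^4\big\{k_i^{1/2}2^{-i/4}+\omega(2^{i/4})\big\}<\infty .
\end{equation}
Set $\ell_n=k_i$ for $2^{i-1}<n\le2^i$, so that $M_n/\ell_n\to0$. Let $L_n$ be the largest odd integer less than $\ell_n$.

The next lemma compares the uncentered products $\tilde\gamma_n(h)=n^{-1}\sum_{t=1}^{n-h}\tilde Y_t\tilde Y_{t+h}^T$ with averages over the same path, rather than with their expectations. This is why no mixing rate is needed. It uses martingales in both directions of time, in the manner of \cite{lz}.

\begin{lemma}\label{lem:gram}
Let the chain be stationary, and let $e_n$ be the maximum of
\[
\Big\|\tilde\gamma_n(j+k+s'-s)-\frac1n\sum_{t=1}^n\tilde g_j(X_{t+s})\,\tilde g_k(X_{t+s'})^T\Big\|
\]
over $0\le j,k\le\ell_n$ and $0\le s\le s'\le2$. Then, with probability 1,
\[
\ell_n^2e_n\to0\qquad\text{and}\qquad\ell_n^3\,n^{-1}\max_{t\le n}\|\tilde Y_t\|^2\to0 .
\]
\end{lemma}

\begin{proof}
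Extend the chain to negative times by running a conditionally independent copy from $X_0$. By reversibility the result is a stationary Markov chain. Let $\mathcal F_t=\sigma(X_r:r\le t)$ and $\mathcal G_t=\sigma(X_r:r\ge t)$. Fix a large $i$, and put $N=2^i$, $\ell=k_i$ and $z=N^{1/4}$.

Fix $j,k,s,s'$. Let $Z_t$, $Z'_t$ and $Z''_t$ be the same entry of the three matrices
\[
\tilde Y_{t+s-j}\tilde Y_{t+s'+k}^T,\qquad\tilde Y_{t+s-j}\,\tilde g_k(X_{t+s'})^T,\qquad\tilde g_j(X_{t+s})\,\tilde g_k(X_{t+s'})^T .
\]
The Markov property and reversibility give
\[
Z'_t=\E[Z_t\mid\mathcal F_{t+s'}],\qquad Z''_t=\E[Z'_t\mid\mathcal G_{t+s}].
\]
By the inequality $2|ab|\le a^2+b^2$ and Jensen's inequality, $\E(|Z_t|-z)_+$ and $\E(|Z'_t|-z)_+$ are at most $\omega(z)$.

Let $\bar Z_t$ be $Z_t$ clipped to $[-z,z]$. It is $\mathcal F_{t+s'+\ell}$-measurable. So along each residue class of $t$ modulo $\ell$, the variables $\bar Z_t-\E[\bar Z_t\mid\mathcal F_{t+s'}]$ are martingale differences with variance at most $z^2$. Apply Doob's inequality to each of the $\ell$ classes, and bound the remainders $Z_t-\bar Z_t$ in $L^1$. This gives
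\[
\E\max_{n\le N}\Big|\sum_{t=1}^n(Z_t-Z'_t)\Big|\le C\big\{z\sqrt{\ell N}+N\omega(z)\big\}.
\]
The variable $Z'_t$ is $\mathcal G_{t+s-\ell}$-measurable, so the same argument in reversed time applies to the sums of $Z'_t-Z''_t$ over $n<t\le N$. Taking differences gives the same bound for their sums over $1\le t\le n$.

For $N/2<n\le N$, the sum $\sum_{t=1}^nZ_t$ differs from the corresponding entry of $n\tilde\gamma_n(j+k+s'-s)$ by at most $C\ell$ products. Each is bounded by $\max_{|t|\le2N}\|\tilde Y_t\|^2$, and
\begin{equation}\label{eq:max}
\E\max_{|t|\le2N}\|\tilde Y_t\|^2\le z+(4N+1)\omega(z).
\end{equation}
There are at most $C\ell^2$ choices of the indices and the entry. Therefore
\[
\E\max_{N/2<n\le N}e_n\le C\ell^2\big\{\ell^{1/2}N^{-1/4}+\omega(N^{1/4})\big\}.
\]
By \eqref{eq:summable} and \eqref{eq:max}, the maxima over dyadic blocks of both sequences in the lemma have summable expectations. Hence both sequences tend to zero with probability 1.
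\end{proof}

Let $c_n(h)=\{\hat\gamma_n(h)+\hat\gamma_n(h)^T\}/2$. A superscript $(n)$ marks a quantity computed from $c_n$.

\begin{lemma}\label{lem:sample}
Fix $b$ with $\sigma^2(b)<\infty$. For every initial distribution, the following hold with probability 1.
\begin{enumerate}
\item[(a)] $\hat\gamma_n(h)\to\gamma(h)$ for every $h$.
\item[(b)] $\ell_n^2\max_{h\le\ell_n}\|\hat\gamma_n(h)-c_n(h)\|\to0$.
\item[(c)] $c_n$ is $\varepsilon_n$-reflection positive of degree $\ell_n$, for some $\varepsilon_n\ge0$ with $\ell_n\varepsilon_n\to0$.
\item[(d)] $\limsup_n\beta^{(n)}_{L_n}(b)\le\sigma^2(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let the chain be stationary. Part (a) is the ergodic theorem. Put $g_j=P^jg$ and $J_n=[\,I,\ -\theta_n\,]$. Then $\hat\gamma_n(h)=J_n\tilde\gamma_n(h)J_n^T$, and $J_n$ is bounded. So, uniformly over the indices in Lemma~\ref{lem:gram},
\begin{equation}\label{eq:cent}
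\hat\gamma_n(j+k+s'-s)=\frac1n\sum_{t=1}^n\{g_j(X_{t+s})-\theta_n\}\{g_k(X_{t+s'})-\theta_n\}^T+O(e_n).
\end{equation}
Taking $s=s'=0$ and comparing $(j,k)=(0,h)$ with $(j,k)=(h,0)$ gives (b).

For (c), let $\deg q\le\ell_n$ and put $U_t=\sum_jq_j^T\{g_j(X_t)-\theta_n\}$. The forms $H_d$ depend only on the symmetric parts of the matrices. By \eqref{eq:cent},
\[
H^{(n)}_{s'-s}(q)=\frac1n\sum_{t=1}^nU_{t+s}U_{t+s'}+O(\ell_ne_n\|q\|^2).
\]
Up to this error, the three forms in \eqref{eq:rp} equal
\[
\frac1n\sum_{t=1}^nU_t^2,\qquad\frac1{2n}\sum_{t=1}^n(U_t+U_{t+1})^2,\qquad\frac1{2n}\sum_{t=1}^n(U_t-U_{t+2})^2,
\]
which are nonnegative. So (c) holds with $\varepsilon_n=O(\ell_ne_n)$.

For (d), write $L_n+1=2J$, $\xi(h)=b^Tc_n(h)b$ and $f_j=b^Tg_j$. Grouping the lags in pairs,
\begin{equation}\label{eq:bart}
\beta^{(n)}_{L_n}(b)=-\xi(0)+2\sum_{j<J}\Big(1-\frac{2j+1}{2J}\Big)\{\xi(2j)+\xi(2j+1)\}+\frac1J\sum_{j<J}\xi(2j).
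\end{equation}
By (c), $\xi(2j+2)\le\xi(2j)+\varepsilon_n\|b\|^2$ for $j<J$. With (a), the upper limit of the last term in \eqref{eq:bart} is therefore at most $b^T\gamma(2j_0)b$ for each $j_0$, and hence at most $0$.

The last coordinate in Lemma~\ref{lem:gram}, taken with $j=k=s=s'=0$ and then in general, links the averages of $g_j$ to partial averages of $g$. It shows that
\[
\frac1n\sum_{t=1}^ng_j(X_{t+s})=\theta_n+o(\ell_n^{-2})\qquad\text{uniformly in } j\le\ell_n,\ s\le2,
\]
since omitting at most $\ell_n+2$ terms from $\theta_n$ changes it by $o(\ell_n^{-2})$. Expanding the square given by \eqref{eq:cent} with $q=bx^j$,
\[
\xi(2j)+\xi(2j+1)=\frac1{2n}\sum_{t=1}^n\{f_j(X_t)+f_j(X_{t+1})\}^2-2(b^T\theta_n)^2+o(\ell_n^{-2}).
\]
Let $\Psi(x,y)=\sum_{j\ge0}\{f_j(x)+f_j(y)\}^2$. The weights in \eqref{eq:bart} lie in $[0,1]$, so its middle term is at most $n^{-1}\sum_{t=1}^n\Psi(X_t,X_{t+1})+o(1)$. Moreover,
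\[
\E\Psi(X_0,X_1)=2\sum_{j\ge0}\int x^{2j}(1+x)\,b^T\mu(dx)b=\int\frac{2}{1-x}\,b^T\mu(dx)b=\sigma^2(b)+b^T\Lambda b .
\]
This is finite, so the ergodic theorem gives (d).

It remains to change the initial distribution. Consider the event on which (a)--(d) hold and $\ell_n^2n^{-1}\max_{t\le n}\|\tilde Y_t\|^2\to0$. On this event, altering finitely many $Y_t$ changes $\hat\gamma_n(h)$ by $o(\ell_n^{-2})$, uniformly in $h$. Such a change preserves all of these properties, so the event is a tail event. The law of $X_t$ converges to $F$ in total variation, so a tail event has the same probability under every initial distribution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
By polarization it suffices to show that $v^T\hat\Omega_{n,m_n}v\to v^T\Omega v$ with probability 1 for each fixed $v$. Choose $b$ as in \eqref{eq:dual}, and work on the event of Lemma~\ref{lem:sample}.

\emph{Symmetrization.} By Lemma~\ref{lem:eig} and Lemma~\ref{lem:sample}(a),(c), eventually $T^{(n)}_{L_n}\succeq\kappa I$ with $\kappa=\kappa_0/2$. By Lemma~\ref{lem:sample}(b), for $m\le L_n$ the Toeplitz matrices built from $\hat\gamma_n$ and from $c_n$ differ by $o(\ell_n^{-1})$ in operator norm. So the former are eventually positive definite, and the inverses also differ by $o(\ell_n^{-1})$. The matrices $K_m$ then differ by $o(1)$, uniformly in $m\le L_n$. By \eqref{eq:burg},
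\[
\max_{m\le L_n}\|\hat\Omega_{n,m}-\Omega^{(n)}_m\|\to0 .
\]
It is therefore enough to study $\Omega^{(n)}_{m_n}$. Lemma~\ref{lem:mono} applies to $c_n$ with $L=L_n$ and
\[
\tau_n=(1+2\varepsilon_n/\kappa)^{L_n}\to1 .
\]
For fixed $m$, the matrices $\hat V_{n,m}$, $\Omega_m^{(n)}$ and $S_m^{\pm(n)}$ converge to their population values. Every subsequence of $\{m_n\}$ has a further subsequence that is constant or tends to infinity, so we may consider these two cases separately.

\emph{Constant order.} Suppose $m_n=m$ along the subsequence. Then the order is chosen by the criterion in Condition~\ref{cond:order}. For fixed $m'>m$, compare the criterion at $m$ and at $m'$, divide by $n$, and pass to the limit. This gives $|V_m|\le|V_{m'}|$. Since $V_{m'}\preceq V_m$, the two matrices are equal. Hence $C_j=0$ for all $j>m$. By \eqref{eq:lev} and Theorem~\ref{thm:mono}, $\Omega_m=\Omega$, as required.

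\emph{Diverging order.} Suppose $m_n\to\infty$ along the subsequence. For each fixed odd $m$, Lemma~\ref{lem:mono}(a) gives $\Omega^{(n)}_{m_n}\preceq\tau_n\Omega^{(n)}_m$ eventually. Letting $n\to\infty$ and then $m\to\infty$,
\[
\limsup_nv^T\Omega^{(n)}_{m_n}v\le v^T\Omega v .
\]

For the reverse inequality, let $m_n'$ be the largest odd integer not exceeding $m_n$. Since $M_n/L_n\to0$, Lemma~\ref{lem:mono}(c), Lemma~\ref{lem:sample}(d) and \eqref{eq:dual} give
\[
\liminf_nv^T\Omega^{(n)}_{m_n'}v\ge2v^Tb-\sigma^2(b)\ge v^T\Omega v .
\]
Fix $\rho>1$. By \eqref{eq:C0} there is an even $m_0$ for which $\rho S_{m_0}^--S_{m_0}^+$ is positive definite, and the same is eventually true for $c_n$. Lemma~\ref{lem:mono}(b) then gives $\Omega^{(n)}_{m_n'}\preceq\rho\tau_n\Omega^{(n)}_{m_n}$ for large $n$ when $m_n$ is even. This inequality is trivial when $m_n$ is odd. Letting $\rho\downarrow1$ shows that $\liminf_nv^T\Omega^{(n)}_{m_n}v\ge v^T\Omega v$.
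\end{proof}

\section{Proof of Corollary \ref{cor:stop}}

The claims about $\widehat{\mathrm{ESS}}$ follow from Theorem~\ref{thm:cons} and $\Lambda_n\to\Lambda$. For the stopping rule we follow the argument of \cite{gw}, as adapted to relative volume by \cite{vfj19}. Suppose $\Sigma$ is finite, and put
\[
r_n=\frac{\mathrm{Vol}(\mathcal C_n)^{1/p}+n^{-1}}{|\Lambda_n|^{1/2p}},
\]
with $r_n=\infty$ when this is undefined. Each $r_n$ is positive, and by Theorem~\ref{thm:cons}, $\sqrt n\,r_n$ converges with probability 1 to a constant $r\in(0,\infty)$. Hence $T(\epsilon)$ is finite and tends to infinity as $\epsilon\to0$. For small $\epsilon$ we have $r_{T(\epsilon)}\le\epsilon<r_{T(\epsilon)-1}$, so $\epsilon^2T(\epsilon)\to r^2$ with probability 1.

By \cite{kv}, for a stationary ergodic reversible chain with finite $\Sigma$, the centered partial sums differ from a square-integrable martingale with stationary ergodic increments by $o_P(\sqrt n)$, uniformly up to time $n$. They therefore satisfy a functional central limit theorem with covariance $\Sigma$. Convergence in total variation extends this to every initial distribution. A random change of time \citep[Section~17]{bill} gives
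\[
\sqrt{T(\epsilon)}\,(\theta_{T(\epsilon)}-\theta)\overset{d}{\to}N_p(0,\Sigma).
\]
Since $\hat\Sigma_{T(\epsilon)}\to\Sigma$ with probability 1, the quadratic form defining $\mathcal C_{T(\epsilon)}$, evaluated at $\theta$, converges in distribution to $\chi^2_p$. Hence the coverage probability tends to $1-\alpha$. \qed

\end{document}
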